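\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{\bf Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\let\wh\widehat
\let\ol\overline
\begin{document}

\title{The unit equation in modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of $u+v=1$ in non-constant modular units of prime level $p>1000$:
they are cross-ratios of $p$-division values of the Weierstrass function. We also prove that every linear
relation between three quotients of the theta functions $\theta(az)$ is a special case of the
three-term identity of Weierstrass.
\end{abstract}

\maketitle

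\section{Introduction}
\label{s1}

D.~Kubert and S.~Lang \cite{KL75} used solutions of the unit equation
\begin{equation}
u+v=1
\label{unit}
\end{equation}
in modular units to study integral points on modular curves. More recently, F.~Brunault \cite{Br20,Br23} turned such
solutions into elements of $K_4$ of these curves, and then into the evaluation of a 3-variable Mahler measure.
These applications draw on a single supply of solutions, which goes back to Weierstrass.
Our aim is to show that for a large prime level there are no others.

\medskip
For $\tau$ in the upper halfplane $\mathbb H$ and $q=\exp(2\pi i\tau)$, the odd function
\begin{equation}
\theta(z):=2\sinh\frac z2\,\prod_{n\ge1}\frac{(1-q^n\exp z)(1-q^n\exp(-z))}{(1-q^n)^2}
\label{theta}
\end{equation}
has simple zeros on the lattice $\Lambda=2\pi i(\Z\tau+\Z)$ and no other zeros. The Weierstrass function of $\Lambda$ satisfies
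\begin{equation}
\wp(x)-\wp(y)=-\frac{\theta(x\pm y)}{\theta(x)^2\theta(y)^2},
\qquad
\wp'(x)=-\frac{\theta(2x)}{\theta(x)^4},
\label{wp}
\end{equation}
where $\theta(x\pm y):=\theta(x+y)\theta(x-y)$. The first formula implies the three-term identity of Weierstrass,
\begin{equation}
\theta(a\pm c)\theta(b\pm d)-\theta(a\pm d)\theta(b\pm c)=\theta(a\pm b)\theta(c\pm d);
\label{W}
\end{equation}
see \cite{Ko14} for its history. We call a quadruple $a,b,c,d$ in an abelian group \emph{admissible} if its entries are distinct up to sign.

A \emph{modular unit of level} $p$ is a modular function for $\Gamma(p)$ without zeros and poles in~$\mathbb H$.
By a \emph{solution of level} $p$ we mean a non-constant such unit $u$ for which $1-u$ is a modular unit too.
For a row vector $a=(a_1,a_2)$ in $V:=\F_p^2$ put $\wp_a(\tau):=\wp(2\pi i(a_1\tau+a_2)/p)$, with $\wp_0=\infty$.
For an admissible quadruple in~$V$, the cross-ratio
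\begin{equation}
u_{a,b,c,d}:=\frac{(\wp_a-\wp_c)(\wp_b-\wp_d)}{(\wp_a-\wp_b)(\wp_c-\wp_d)}
\label{cross}
\end{equation}
is a modular unit, and $u_{a,b,c,d}+u_{a,b,d,c}=1$. These are the solutions of~\cite{Br20}; those of Kubert and Lang
have one zero index. At each fixed level, Mason's inequality \cite{Ma84} shows that \eqref{unit} has finitely many non-constant
solutions and gives an algorithm to list them (see~\cite{Br20}). To our knowledge, the solutions have not been determined for any
infinite set of levels.

\begin{theorem}
\label{th1}
Let $p>1000$ be a prime. The solutions of level $p$ are precisely the functions
\begin{itemize}
\item[(i)] $u_{a,b,c,d}(\tau)$, where $a,b,c,d\in V$ is admissible, and
\item[(ii)] $u_{a,b,c,d}(p\cdot\gamma\tau)$, where $a,b,c,d\in\F_p\times\{0\}$ is admissible and $\gamma\in SL_2(\Z)$.
\end{itemize}
Their number is $R(p^2)+(p+1)R(p)$, and $2R(p)$ of them are functions on $X_1(p)$, where
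$$
R(n):=\frac{(n^2-1)(n^2-25)}{192}.
$$
\end{theorem}

The functions in (ii) are cross-ratios on the elliptic curves $p$-isogenous to $\C/\Lambda$.
Some restriction on $p$ is necessary, as the classification fails for $p=7$ and $p=13$. We do not claim that the bound $1000$ is sharp.

The theorem reflects a uniqueness property of \eqref{W} itself.

\begin{theorem}
\label{th2}
For $j=1,2,3$, let
$$
T_j=\kappa_j(\tau)\exp(\ell_jz)\prod_{a>0}\theta(az)^{e_j(a)},
$$
where $\kappa_j$ is a nonzero meromorphic function on $\mathbb H$, $\ell_j$ is real, and
$e_j\colon\mathbb R_{>0}\to\Z$ has finite support. Suppose that $e_1,e_2,e_3$ are not all equal and that $T_1+T_2=T_3$.
Then this relation is, up to a common factor of its terms, identity \eqref{W} at $az,bz,cz,dz$ for an admissible quadruple
$a,b,c,d$ in the $\Q$-span of the supports.
\end{theorem}

No bound on the number of factors is assumed. V.~Gritsenko, N.-P.~Skoruppa and D.~Zagier \cite{GSZ19} derive from \eqref{W}
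linear relations among such products, the theta blocks, and raise the problem of explaining all the relations.
Theorem~\ref{th2} solves it for relations with three terms. It is a counterpart of the classical theorem of Hurwitz
(see \cite[Section~3]{Ko14}), in which the shape of \eqref{W} is fixed and the function is unknown.

The proofs occupy Section~\ref{s2} and run as follows. The Taylor coefficients of $\log(\theta(z)/z)$ are Eisenstein series,
and a product of two Eisenstein series is rarely an Eisenstein series. This leaves a three-term relation only four free
parameters, all of which are used up by~\eqref{W}. For a solution of level~$p$, the expansions at the cusps show that, after an isogeny,
only a few hundred Siegel functions are involved, whatever $p$ is. We then evaluate the solution at elliptic curves with supersingular
reduction. Their $p$-torsion points are all $p$-adically close to the origin, so that the Taylor argument applies modulo~$p$.

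\medskip
In Section~\ref{s3} we count the solutions and draw consequences for Siegel functions and division polynomials.
Section~\ref{s4} discusses the levels that remain open.

\section{Proofs of the classification theorems}
\label{s2}

Let $K$ be either $\C$ or an algebraic closure of $\F_p$, where $p>1000$. Put $M=\infty$ in the first case and $M=p-1$ in the second.
Power series in $z$ over $K[[q]]$ are taken modulo~$z^M$. For even $k$ with $2\le k<M$, the Eisenstein series
$$
G_k:=\frac12\zeta(1-k)+\sum_{n\ge1}\sigma_{k-1}(n)q^n
$$
is an element of $K[[q]]$. For a finitely supported function $e\colon K/\{\pm1\}\to\Z$ and even $k\ge0$ define
$$
\deg e:=\sum_ae(a),\qquad \|e\|^2:=\sum_ae(a)^2,\qquad s_k(e):=\sum_ae(a)a^k\in K,
$$
and set
$$
W_e:=-2\sum_{\substack{2\le k<M\\ k\text{ even}}}s_k(e)G_k\,\frac{z^k}{k!}.
$$
Taking the logarithm of \eqref{theta} we see that, for $K=\C$ and $e(0)=0$,
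\begin{equation}
\prod_a\biggl(\frac{\theta(az)}{az}\biggr)^{e(a)}=\exp W_e.
\label{taylor}
\end{equation}
We often use the following consequence of Vandermonde's determinant.
\begin{itemize}
\item[(V)] If $e$ is supported on at most $n$ points and has a value which is nonzero in~$K$, then $s_k(e)\ne0$ for some even $k<2n$.
\end{itemize}
To a quadruple $a,b,c,d$ we attach three multisets of four elements each,
$$
\cA:=\{a\pm b,c\pm d\},\qquad \cB:=\{a\pm c,b\pm d\},\qquad \cC:=\{a\pm d,b\pm c\}.
$$
Their elements are taken up to sign, and we identify a multiset with its multiplicity function.

The first two lemmas contain the Taylor argument. For $K=\C$ and weights at least~4, Lemma~\ref{lem1} is a special case of results of W.~Duke \cite{Du99}
and E.~Ghate~\cite{Gh00}; we need it uniformly in the characteristic.

\begin{lemma}
\label{lem1}
Let $k$ be a positive even integer.
\begin{itemize}
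\item[(a)] If $k+4<M$ and $G_4G_k\in KG_{k+4}$, then $k\in\{4,6,10\}$.
\item[(b)] If $2k<M$ and $G_k^2\in KG_{2k}$, then $k=4$.
\end{itemize}
\end{lemma}

\begin{proof}
The relations do hold for the listed weights, because there are no cusp forms of level~1 and weight $8$, $10$ or $14$.
Write $X=2^{k-1}$ and $Y=3^{k-1}$ in~$K$.

(a) Let $240G_4G_k=\kappa G_{k+4}$, and let $\beta/240$ be the constant term of~$G_k$. The coefficients of $q$, $q^2$, $q^3$ give $\kappa=1+\beta$ and
$$
8(2X-1)\beta=15(16-X),\qquad (80+81\beta)Y=27\beta+240X+2400,
$$
while the coefficient of $q^4$ gives
$$
240Y+9120+2145X-255X^2=8(2X-1)(16X+9)\beta.
$$
Eliminating $\beta$ we obtain
$$
(13X+3760)Y=768X^2+7215X-2544,\qquad 16Y=X^2+104X-464,
$$
and hence $13(X-8)(X-32)(X-512)=0$. Thus $X=2^{k_0-1}$ with $k_0\in\{4,6,10\}$, and then $Y$, $\beta$, $\kappa$ are also the same for $k$ as for~$k_0$.

Suppose that $\ell$ is the least prime with $\ell^{k-1}\ne\ell^{k_0-1}$ in~$K$, so that $\ell\ge5$.
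The series $G_k$ and $G_{k_0}$ agree through $q^{\ell+1}$ except at~$q^\ell$, while $G_{k+4}$ and $G_{k_0+4}$ agree at~$q^{\ell+1}$.
Comparing the coefficients of $q^{\ell+1}$ in the two relations gives $240(\ell^{k-1}-\ell^{k_0-1})=0$, a contradiction.
Therefore $n^k=n^{k_0}$ in $K$ for all $n\ge1$, and $k=k_0$.

(b) Let $G_k^2=\kappa G_{2k}$ and $\alpha_n=\sigma_{k-1}(n)$. Then $\kappa$ is twice the constant term of~$G_k$, and
\begin{equation}
\kappa\bigl(\sigma_{2k-1}(n)-\alpha_n\bigr)=\sum_{j=1}^{n-1}\alpha_j\alpha_{n-j}.
\label{conv}
\end{equation}
The cases $n=2,3,4$ give
$$
\kappa X(2X-1)=1,\qquad \kappa Y(3Y-1)=2(X+1),\qquad 2Y=(X+1)(X-2),
$$
so that $(X+1)(X-1)(3X+2)(X-8)=0$.

If $X=-1$, then $Y=0$, which is impossible. If $X=1$, then $Y=-1$ and $\kappa=1$; the case $n=6$ of \eqref{conv} gives $\alpha_5=0$,
and $n=8$ gives $\alpha_7=1$, that is, $7^{k-1}=0$. If $X=-2/3$, then $Y=-4/9$ and $\kappa=9/14$;
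the case $n=6$ gives $5^{k-1}=-41/81$, and $n=5$ reads $5863/5103=52/27$, that is, $5\cdot13\cdot61=0$.
Hence $X=8$, $Y=27$ and $\kappa=1/120$, as for $k_0=4$. We finish as in~(a), with $2$ in place of~$240$.
\end{proof}

\begin{lemma}
\label{lem2}
Let $e\ne e'$ be finitely supported functions $K^\times/\{\pm1\}\to\Z$ of degree zero.
In characteristic~$p$ assume that $\|e\|^2,\|e'\|^2\le406$ and $\|e-e'\|^2\le203$. If
\begin{equation}
\lambda\exp W_e+(1-\lambda)\exp W_{e'}=1
\label{formal}
\end{equation}
for some $\lambda\in K\setminus\{0,1\}$, then $e=\cB-\cA$ and $e'=\cC-\cA$ for an admissible quadruple which lies in the span,
over the prime field, of the supports of $e$ and~$e'$.
\end{lemma}

\begin{proof}
Put $w=W_{e-e'}=\sum_kw_kG_kz^k$, where $w_k\in K$. Equation \eqref{formal} says that
\begin{equation}
-W_{e'}=\log(1-\lambda+\lambda\exp w)=\lambda w+\lambda(1-\lambda)\Phi_\lambda(w),
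\label{log}
\end{equation}
where
$$
\Phi_\lambda(w)=\frac{w^2}{2!}+(1-2\lambda)\frac{w^3}{3!}+\dotsb
$$
and the coefficient of each $w^n/n!$ lies in $\Z[\lambda]$. Consequently, the coefficients of $\Phi_\lambda(w)$ satisfy
\begin{equation}
[z^k]\,\Phi_\lambda(w)\in KG_k\qquad\text{for even $k$ with $2\le k<M$}.
\label{eis}
\end{equation}
By (V) there is a least $m$ with $w_m\ne0$, and $2m<812<M$ in characteristic~$p$.
Since $[z^{2m}]\,\Phi_\lambda(w)=\frac12w_m^2G_m^2$, Lemma~\ref{lem1}(b) gives $m=4$.

We next match the beginning of $w$ with an instance of~\eqref{W}. In the coordinates
$(x_1,x_2,x_3,x_4)=(a+b,a-b,c+d,c-d)$ we have
\begin{equation}
\begin{aligned}
\sum_ks_k(\cB-\cC)\frac{z^k}{k!}
&=2(\cosh az-\cosh bz)(\cosh cz-\cosh dz)=8\prod_{j=1}^4\sinh\frac{x_jz}2
\\
&=\frac{x_1x_2x_3x_4}2\,z^4\exp\biggl(\frac{s_2(\cA)}{24}z^2-\frac{s_4(\cA)}{2880}z^4+\frac{s_6(\cA)}{181440}z^6-\dotsb\biggr).
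\end{aligned}
\label{sinh}
\end{equation}
By Newton's identities, the four quantities $x_1x_2x_3x_4$, $s_2(\cA)$, $s_4(\cA)$, $s_6(\cA)$ can be prescribed arbitrarily in~$K$.
As $w_4\ne0$, we can therefore choose $x_j\in K^\times$ in such a way that $w^*:=W_{\cB-\cC}$ is congruent to $w$ modulo~$z^{12}$.

By \eqref{taylor}, identity \eqref{W} takes the form
$$
\lambda^*\exp W_{\cB-\cA}+(1-\lambda^*)\exp W_{\cC-\cA}=1,
\qquad \lambda^*:=\frac{(a^2-c^2)(b^2-d^2)}{x_1x_2x_3x_4}.
$$
Hence $(\lambda^*,w^*)$ satisfies \eqref{eis} when the $x_j$ are indeterminates over~$\Q$. This means that
$[z^k]\,\Phi_{\lambda^*}(w^*)$ equals its coefficient of $q$ multiplied by~$G_k$. The latter identity has coefficients in
$\Q[x_1^{\pm1},\dots,x_4^{\pm1}]$, and they are $p$-integral for $k<p-1$. So \eqref{eis} holds for our chosen $x_j$ as well, whatever the value of~$\lambda^*$.

Since $120G_4^2=G_8$, we have
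$$
[z^{12}]\bigl(\Phi_\lambda(w)-\Phi_{\lambda^*}(w^*)\bigr)=\frac{\lambda^*-\lambda}{360}\,w_4^3G_4G_8,
$$
and Lemma~\ref{lem1}(a) gives $\lambda=\lambda^*$. If $k\ge12$ is the least index with $w_k\ne w_k^*$ and $k+4<M$, then
$$
[z^{k+4}]\bigl(\Phi_\lambda(w)-\Phi_\lambda(w^*)\bigr)=w_4(w_k-w_k^*)G_4G_k,
$$
contrary to \eqref{eis} and Lemma~\ref{lem1}(a). Thus $w\equiv w^*$ modulo~$z^{M-4}$. It now follows from \eqref{log} that $s_k$ vanishes on
$e-\cB+\cA$ and on $e'-\cC+\cA$ for all even $k$ with $0\le k<M-4$. In characteristic $p$ these two functions are supported on at most $414$ points,
their values are at most $24$ in absolute value, and $M-4>828$. By (V), they vanish in either characteristic.

Finally, apply to $a,b,c,d$ a projection of $K$ onto the span of the supports, linear over the prime field.
The equalities $e=\cB-\cA$ and $e'=\cC-\cA$ persist. For the new quadruple, \eqref{sinh} gives
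$12x_1x_2x_3x_4=s_4(e-e')\ne0$, so that $0\notin\cA$. As $e(0)=e'(0)=0$, neither $\cB$ nor $\cC$ contains~$0$. The quadruple is therefore admissible.
\end{proof}

The next two lemmas bound the number of Siegel functions in a solution of level~$p$.
For an $\F_p$-vector space $U$ write $\ol U:=(U\setminus\{0\})/\{\pm1\}$, and let $B(x):=\{x\}^2-\{x\}+\frac16$.
For a function $e\colon\ol U\to\mathbb R$ and a linear form $y\ne0$ on $U$ put
$$
\nu_e(y):=\frac p2\sum_{a\in\ol U}e(a)B\biggl(\frac{y(a)}p\biggr),
$$
and denote by $\bar e$ the mean value of~$e$. The M\"obius inversion below is the usual one for systems of dilated functions (compare~\cite{HLS97}).

\begin{lemma}
\label{lem3}
For every real constant $\kappa$,
$$
\sum_{y\ne0}\bigl(\nu_e(y)+\kappa\bigr)^2\ge\frac{p^2\,|U|}{1800}\,\|e-\bar e\|^2.
$$
\end{lemma}

\begin{proof}
The function $\nu_e$ is constant if $e$ is constant, and it has mean zero if $e$ has. We may thus assume that $\bar e=0$ and $\kappa=0$.
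Put $\wh e(y)=\sum_{a\in\ol U}e(a)\cos(2\pi y(a)/p)$, so that $\wh e(0)=0$ and $\sum_y\wh e(y)^2=\frac12|U|\,\|e\|^2$.
The Fourier expansion of $B$ and M\"obius inversion give
$$
\nu_e(y)=\frac p{2\pi^2}\sum_{\substack{n\ge1\\p\nmid n}}\frac{\wh e(ny)}{n^2},
\qquad
\wh e(y)=\frac{2\pi^2}p\sum_{\substack{n\ge1\\p\nmid n}}\frac{\mu(n)\nu_e(ny)}{n^2}.
$$
Each map $y\mapsto ny$ is a permutation, and $\sum_n|\mu(n)|/n^2=15/\pi^2$.
The triangle inequality yields $\sum_y\wh e(y)^2\le(30/p)^2\sum_{y\ne0}\nu_e(y)^2$, as required.
\end{proof}

For nonzero $a=(a_1,a_2)\in V$, with $0\le a_1<p$ and $\zeta_p:=\exp(2\pi i/p)$, the Siegel function is
$$
g_a(\tau):=q^{B(a_1/p)/2}\prod_{n\ge0}(1-\zeta_p^{a_2}q^{n+a_1/p})\prod_{n\ge1}(1-\zeta_p^{-a_2}q^{n-a_1/p}).
$$
We use the following results of Kubert and Lang \cite[Chapters 2--4]{KL81}, valid for primes $p\ge5$.
The quotients $g_{-a}/g_a$ and $(g_a\circ\gamma)/g_{a\gamma}$, where $\gamma\in SL_2(\Z)$, are roots of unity.
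The modular units of level $p$ are the nonzero constant multiples of the products $g^e:=\prod_{a\in\ol V}g_a^{e(a)}$
whose \emph{exponent function} $e\colon\ol V\to\Z$ satisfies
\begin{equation}
\sum_ae(a)a_1^2=\sum_ae(a)a_1a_2=\sum_ae(a)a_2^2=0\quad\text{in $\F_p$},\qquad 12\mid\deg e.
\label{quad}
\end{equation}
The product $g^e$ is constant if and only if $e$ is constant.

If $y(a)$ and $y'(a)$ denote the coordinates of $a\gamma$ and $t:=q^{1/p}$, then $g^e\circ\gamma$ is a constant multiple of
\begin{equation}
t^{\nu_e(y)}\prod_{n\ge1}\;\prod_{\substack{a\in V\setminus\{0\}\\y(a)\equiv n}}\bigl(1-\zeta_p^{y'(a)}t^n\bigr)^{e(a)}.
\label{cusp}
\end{equation}
Every linear form $y\ne0$ arises in this way, and we speak of the cusp~$y$.

A solution $u$ belongs to a triple of solutions
$$
f_1=u,\qquad f_2=\frac1{1-u},\qquad f_3=1-\frac1u,
$$
which are permuted cyclically by $f\mapsto1/(1-f)$ and have product~$-1$. Each $f_i$ assumes the value~$1$, necessarily at a cusp.
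We denote their exponent functions, which are defined up to additive constants, by $e_1,e_2,e_3$.

\begin{lemma}
\label{lem4}
After replacing a solution $u(\tau)$ by $u(\gamma\tau)$ or by $u(\gamma(-1/(p\tau)))$ for a suitable $\gamma\in SL_2(\Z)$,
we can choose the exponent functions so that
\begin{equation}
e_1+e_2+e_3=0,\qquad \|e_1\|^2+\|e_2\|^2+\|e_3\|^2\le610.
\label{small}
\end{equation}
The second replacement is made only when $u\circ\gamma$ is invariant under $\Gamma_1(p)$,
and the resulting $e_i$ are then supported on $\{0\}\times\F_p$.
\end{lemma}

\begin{proof}
Write $\nu_i=\nu_{e_i}$. At a cusp $y$, either all $\nu_i(y)$ vanish, or one function $f_i-1$ has a zero of some order $\delta(y)>0$
and the other two members of the triple have orders $\pm\delta(y)$. With $\delta(y)=0$ in the former case, we always have
$\sum_i\nu_i(y)^2=2\delta(y)^2$.

Suppose that $f_i=1$ at the cusp~$y$, and consider in \eqref{cusp} the affine lines $y=n$ with $1\le n<p$.
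A line on which $e_i$ is constant contributes a power of $1-t^{pn}$. Any other line contributes
$1-t^n\sum_{y(a)=n}e_i(a)\zeta_p^{y'(a)}+\dotsb$, and this sum of roots of unity is nonzero.
Hence $\delta(y)$ is the least $n$ such that $e_i$ is non-constant on the line $y=n$, provided that there is such an $n<p$.
If there is none, then $f_i\circ\gamma$ is a series in~$q$, so that $u\circ\gamma$ is invariant under $\Gamma_1(p)$; we then call $y$ \emph{exceptional}.

Fix a line $H\subset V$ through the origin which is not the kernel of an exceptional~$y$. Since $e_1+e_2+e_3$ is constant,
on any line where one of the $e_i$ is non-constant at least two of them are. We can therefore choose two nonzero cosets $H',H''$ of $H$
such that each $e_i$ which is non-constant on some nonzero coset is non-constant on $H'$ or on~$H''$. Let $\langle n\rangle$ be the distance from $n$ to $p\Z$.
As the $e_i$ are even, we get $\delta(y)^2\le\langle y(H')\rangle^2+\langle y(H'')\rangle^2$ whenever $\ker y=H$. Consequently,
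\begin{equation}
\sum_{\ker y=H}\;\sum_{i=1}^3\nu_i(y)^2\le4\sum_{n=1}^{p-1}\langle n\rangle^2<\frac{p^3}3.
\label{dir}
\end{equation}

\smallskip
\emph{Case 1: there is no exceptional cusp.} Summing \eqref{dir} over the $p+1$ lines $H$ and using Lemma~\ref{lem3} we obtain
$\sum_i\|e_i-\bar e_i\|^2<601$. Normalise $e_i$ by $|\bar e_i|\le\frac12$, and put $h=|\ol V|>500000$. Because $e_i$ is integer-valued,
$$
h|\bar e_i|\le\|e_i\|^2=\|e_i-\bar e_i\|^2+h\bar e_i^{\,2}\le601+\tfrac12h|\bar e_i|.
$$
Thus $h|\bar e_i|\le1202$ and $h\bar e_i^{\,2}<3$, which gives the inequality in~\eqref{small}.
The integer constant $e_1+e_2+e_3=\bar e_1+\bar e_2+\bar e_3$ is less than $1$ in absolute value, so it is zero.

\smallskip
\emph{Case 2: there is an exceptional cusp.} Replacing $u$ by $u\circ\gamma$ we may assume that $u$ is invariant under $\Gamma_1(p)$.
Then $e_i$ is invariant under $(a_1,a_2)\mapsto(a_1,a_1+a_2)$. Thus there are functions $e_i'$, $e_i''$ on $\F_p^\times/\{\pm1\}$ with
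$e_i(a)=e_i'(a_1)$ for $a_1\ne0$ and $e_i(0,b)=e_i''(b)$. Up to a constant factor,
$$
f_i(\tau)=\prod_bg_{(b,0)}(p\tau)^{e_i'(b)}\,g_{(0,b)}(\tau)^{e_i''(b)},
$$
so the involution $\tau\mapsto-1/(p\tau)$ of $X_1(p)$ interchanges $e_i'$ and~$e_i''$.
At the cusps $y_j(a)=ja_2$, where $j\in\F_p^\times$, the contribution of $e_i'$ to $\nu_i(y_j)$ does not depend on~$j$.
Lemma~\ref{lem3} with $U=\F_p$ gives
\begin{equation}
\sum_j\nu_i(y_j)^2\ge\frac{p^3}{1800}\,\|e_i''-\bar e_i''\|^2.
\label{line}
\end{equation}

We claim that either all $e_i'$ or all $e_i''$ are constant. If not all $e_i'$ are constant, then two of them are non-constant, say $e_2'$ and~$e_3'$.
Then $e_2$ and $e_3$ are non-constant on every line $y_j=1$, so that $\delta(y_j)=1$ whenever $f_2$ or $f_3$ equals $1$ at~$y_j$.
Hence $|\nu_1(y_j)|\le1$ for all~$j$. By \eqref{line} we have $\|e_1''-\bar e_1''\|^2<\frac12$, so that $e_1''$ is constant.
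If $e_1'$ were constant too, $f_1$ would be a multiple of a nonzero power of $\prod_bg_{(0,b)}$. This product has order $p(p-1)/24$ or $-(p-1)/24$ at every cusp,
whereas $f_1$ equals $1$ at some cusp. So all three $e_i'$ are non-constant, and the same reasoning shows that all $e_i''$ are constant.

Applying the involution if necessary, we can now normalise all $e_i'$ to be zero. Then $e_1+e_2+e_3=0$.
At the cusps $y(a)=ja_1$ the order of $f_i$ is $(p\deg e_i)/12$. If the degrees were not all zero, some $f_i$ with $\deg e_i=0$ would equal $1$ at all these cusps.
Then $\sum_be_i''(b)\log|1-\zeta_p^{b/j}|$ would not depend on~$j$. Since $L(\chi,1)\ne0$ for the even nontrivial characters $\chi$ modulo~$p$,
the function $e_i''$ would be constant, hence zero, and $f_i$ would be constant. Thus $\bar e_i''=0$ for all~$i$.
As no $e_i''$ vanishes identically, the cusps $y_j$ are not exceptional, and \eqref{dir} and \eqref{line} give $\sum_i\|e_i\|^2\le600$.
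\end{proof}

The last lemma passes from a solution to an equation of the form~\eqref{formal}.
Take $K$ of characteristic~$p$ and identify $V$ linearly with $\F_{p^2}\subset K$.
The method is that of Kummer's logarithmic derivatives, as used for elliptic units by G.~Robert \cite{Ro78};
for the Galois action on supersingular torsion see also \cite[Section~1]{Se72}.
Note that \eqref{small} implies $\|e_i\|^2\le2(610-\|e_i\|^2)$, that is, $\|e_i\|^2\le406$.

\begin{lemma}
\label{lem5}
If the exponent functions of a solution satisfy \eqref{small}, then they have degree zero, and \eqref{formal} holds for
$e=e_1$, $e'=-e_2$ and some $\lambda\in K\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
First we write the $f_i$ algebraically. The functions satisfying the three quadratic conditions in \eqref{quad} are generated by
$$
r_{a,b}=[a+b]+[a-b]-2[a]-2[b]\quad(a\ne\pm b)\qquad\text{and}\qquad r_a=[2a]-4[a],
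$$
where $a,b\ne0$ and $[a]$ is the indicator function of~$\pm a$. Indeed, in the quotient of $\Z^{\ol V}$ by these elements, with $[0]=0$, the map $a\mapsto[a]$ obeys the parallelogram law.
Hence $[na]=n^2[a]$, and $n=p,p+1$ give $p[a]=0$. The map is then a quadratic form on~$V$, so the quotient is generated by three elements and has order at most~$p^3$.
The three sums in \eqref{quad} map it onto $\F_p^3$, hence isomorphically.

By \eqref{wp}, the functions $\wp_a-\wp_b$ and $\wp_a':=\wp'(2\pi i(a_1\tau+a_2)/p)$ are constant multiples of $\eta^4g^{r_{a,b}}$ and $\eta^6g^{r_a}$, where $\eta$ is Dedekind's function.
Writing $e_i=\sum n_{a,b}r_{a,b}+\sum n_ar_a$ and $\Delta=\eta^{24}$ we get
\begin{equation}
f_i=\kappa_i\,\Delta^{(\deg e_i)/12}\prod(\wp_a-\wp_b)^{n_{a,b}}\prod(\wp_a')^{n_a}.
\label{alg}
\end{equation}
The expansions of $f_i/\kappa_i$ at the cusps have coefficients in $\Q(\zeta_p)$, and $f_i=1$ at some cusp. Therefore $\kappa_i\in\Q(\zeta_p)$.

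Regard $G_4$ and $G_6$ as the parameters of the curve
$$
E\colon\ Y^2=4X^3-20G_4X-\tfrac73G_6,
$$
which is uniformised by $(X,Y)=(\wp,\wp')$. Then $\Delta$ and the $G_k$ with $4\le k<p-1$ are weighted homogeneous polynomials in $G_4,G_6$ with $p$-integral coefficients.
The series $G_2$ will not occur, because $s_2(r_{a,b})=s_2(r_a)=0$. Formula \eqref{alg} defines $f_i(E,\phi)$ for any such curve over $\C$
and any isomorphism $\phi\colon V\to E[p]$. The relations between $f_1,f_2,f_3$ hold whenever $\phi$ induces the same Weil pairing on $V$ as
$a\mapsto2\pi i(a_1\tau+a_2)/p$ does.

\smallskip
Secondly, we choose $E$ and $\phi$. Let $F$ be the completion of the maximal unramified extension of~$\Q_p$, with residue field~$K$, and identify an algebraic closure of $F$ with~$\C$.
Take any pair $(G_4,G_6)\in K^2$ defining a supersingular curve and lift it to a curve $E$ over the integers of~$F$.
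In the formal group of~$E$, with parameter $T=-2X/Y$, the series $[p](T)/T$ is a unit times an Eisenstein polynomial of degree $p^2-1$.
Hence $F(E[p])=F(\varpi)$ for a uniformiser $\varpi$ with $\varpi^{p^2-1}\in F$. The Galois group multiplies $\varpi$ by the $(p^2-1)$-th roots of unity
and permutes the nonzero points of $E[p]$ transitively. Modulo $\varpi^p$, the ring of integers of $F(\varpi)$ is $K[\varpi]/(\varpi^p)$.

Let $Z$ be the logarithm of the formal group with the terms of degree at least $p$ in $T$ removed. It is an integral parameter, and it is additive modulo terms of total degree~$p$.
On $E[p]$ we thus have $Z\equiv\sum_{j=1}^{p-1}\ell_j\varpi^j$ modulo $\varpi^p$ with additive maps $\ell_j\colon E[p]\to K$, and $\ell_1$ is injective.
If $\sigma\varpi/\varpi$ reduces to $\xi\in\F_{p^2}^\times$, then $\ell_j(\sigma P)=\xi^j\ell_j(P)$.
For $\xi\in\F_p^\times$ the case $j=1$ gives $\sigma P=\xi P$, and so $\ell_j=0$ for $1<j<p$.
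Moreover, the image of $\ell_1$ is a line over $\F_{p^2}$. Multiplying $\varpi$ by a unit of $F$ we make this image equal to $V=\F_{p^2}$, and we put $\phi=\ell_1^{-1}$.
A further multiplication of $\varpi$ by a lift of $\xi\in\F_{p^2}^\times$ raises the Weil pairing to the power $\xi^{p+1}$, an arbitrary element of $\F_p^\times$.
So we can arrange the required pairing, and
$$
Z(\phi(a))\equiv a\varpi\pmod{\varpi^p}\qquad\text{for }a\in V.
$$

The functions $Z^2X$ and $Z^3Y$ are integral power series in $Z$ which agree with $Z^2\wp(Z)$ and $Z^3\wp'(Z)$ modulo $Z^{p-1}$.
Consequently, modulo $\varpi^{p-1}$, the numbers $\varpi^2X(\phi(a))$ and $\varpi^3Y(\phi(a))$ are the values at $z=\varpi$ of the truncated series $z^2\wp(az)$ and $z^3\wp'(az)$.
By \eqref{wp} and \eqref{taylor},
$$
z^2\bigl(\wp(az)-\wp(bz)\bigr)=\frac{b^2-a^2}{a^2b^2}\exp W_{r_{a,b}},\qquad z^3\wp'(az)=-\frac2{a^3}\exp W_{r_a}.
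$$
Modulo $z^{p-1}$ these are $p$-integral identities in $a^{\pm1},b^{\pm1},G_4,G_6$, so they hold over~$K$. Substitution in \eqref{alg} results in
\begin{equation}
\frac{f_i(E,\phi)}{\kappa_i\varpi^{\deg e_i}}\equiv\rho_i\,\Delta^{(\deg e_i)/12}\exp W_{e_i}\big|_{z=\varpi}\pmod{\varpi^{p-1}},
\label{value}
\end{equation}
where $\rho_i\in K^\times$ does not depend on~$E$.

\smallskip
Thirdly, we vary $E$. The Hasse invariant is a polynomial of weight $p-1$ in $G_4,G_6$ which has no repeated factors and is prime to $\Delta$ (see~\cite{Sw73}). Therefore:
\begin{itemize}
\item[(H)] A homogeneous polynomial of weight less than $p-1$ in $K[G_4,G_6]$ which vanishes at all supersingular pairs is zero.
\end{itemize}
By \eqref{value}, the $\varpi$-adic valuation $v_i$ of $f_i(E,\phi)$ does not depend on~$E$. The difference $v_i-\deg e_i$ is the valuation of $\kappa_i$.
It is a multiple of $p+1$, which is the valuation of $1-\zeta_p$. If $v_i=0$, then $|\deg e_i|\le406$ forces $\deg e_i=0$, and
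$\kappa_i$ is congruent to an element of $\F_p^\times$ modulo $\varpi^{p+1}$. In this case
\begin{equation}
f_i(E,\phi)\equiv\lambda_i\exp W_{e_i}\big|_{z=\varpi}\pmod{\varpi^{p-1}},
\label{value0}
\end{equation}
with $\lambda_i\in K^\times$ independent of~$E$.

Suppose that the $v_i$ are not all zero. Their sum is zero, so by cyclic symmetry we may assume that $v_1>0$. Then $v_2=0$, $\lambda_2=1$ and
$$
f_1(E,\phi)\equiv1-\exp W_{-e_2}\big|_{z=\varpi}\pmod{\varpi^{p-1}}.
$$
Let $n=\|e_2\|^2\le406$. By (V), the least $m$ with $s_m(e_2)\ne0$ satisfies $4\le m<2n<p-1$.
By (H), the polynomial $G_m$ is nonzero at some supersingular pair, and so $v_1=m$.
From $\deg e_1=-\deg e_3$ and \eqref{small} we get $2|\deg e_1|\le610-n$, whence $|v_1-\deg e_1|\le305+\frac32n<p+1$.
It follows that $\deg e_1=m$ and that $\kappa_1$ is a unit. Comparing leading coefficients with \eqref{value} and using (H), we find that $G_m$ is a multiple of
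$\Delta^{m/12}$ in $K[[q]]$. The coefficient of $q$ forces $m=12$, and the constant term $691/65520$ of $G_{12}$ then forces $p=691$, a contradiction.

Thus all $v_i$ vanish. By \eqref{value0}, the relation $f_1+1/f_2=1$ shows that
$$
\lambda_1\exp W_{e_1}+\lambda_2^{-1}\exp W_{-e_2}-1
$$
vanishes modulo $z^{p-1}$ at every supersingular pair. Its coefficient of $z^k$ is homogeneous of weight~$k$, so it vanishes identically by~(H).
The constant term gives $\lambda_2^{-1}=1-\lambda_1$, and we obtain \eqref{formal} on passing to $q$-expansions.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
By \eqref{wp}, the units $u_{a,b,c,d}$ and $1-u_{a,b,c,d}$ have the exponent functions $\cB-\cA$ and $\cC-\cA$ (see also \cite[Section~2]{Br20}).
They are non-constant, because $\cB-\cC$ has degree zero and is nonzero by~\eqref{sinh}. We have $u_{a,b,c,d}\circ\gamma=u_{a\gamma,b\gamma,c\gamma,d\gamma}$.
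In particular, the cross-ratios with indices in $\{0\}\times\F_p$ are invariant under $\Gamma_1(p)$, and the involution $\tau\mapsto-1/(p\tau)$
takes them to the functions (ii) with $\gamma=1$. So all the functions (i) and (ii) are solutions of level~$p$.

Conversely, take a solution $u$ and make the replacement of Lemma~\ref{lem4}. The map $f\mapsto1/(1-f)$ only permutes the indices of a cross-ratio,
so we may assume that $\|e_3\|^2$ is the least of the three norms. Then $\|e_3\|^2\le203$.
Lemmas~\ref{lem5} and~\ref{lem2} give $e_1=\cB-\cA$ and $-e_2=\cC-\cA$ for an admissible quadruple in the span of the supports.
Hence $u=\kappa u_{a,b,c,d}$ and $1-u=\kappa'(1-u_{a,b,c,d})$ with constants $\kappa$ and~$\kappa'$. As $u$ is non-constant, $\kappa=\kappa'=1$.
Undoing the first replacement of Lemma~\ref{lem4} leads to a function~(i). After the second one the quadruple lies in $\{0\}\times\F_p$, and undoing it leads to a function~(ii).
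The solutions are counted in Example~\ref{ex1} below.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Let $e\ne0$ be a finitely supported function $\mathbb R_{>0}\to\Z$, and let $a_0$ be the largest point of its support. For every $\tau$ and every primitive vector $\omega\in\Lambda$,
\begin{equation}
\prod_a\theta(az)^{e(a)}\quad\text{has a zero or a pole at }z=\omega/a_0,
\label{zeros}
\end{equation}
since $a\omega/a_0\notin\Lambda$ for $0<a<a_0$.

We have $T_j(-z)=h_jT_j(z)$ with $h_j=\pm\exp(-2\ell_jz)$, so that $h_1T_1+h_2T_2=h_3T_3$.
If the $h_j$ are not all equal, then $T_1:T_2:T_3=(h_3-h_2):(h_1-h_3):(h_1-h_2)$.
All zeros and poles of the quotients $T_i/T_j$ then lie on the imaginary axis, contrary to~\eqref{zeros}.
So the $\ell_j$ are equal, and we may take them to be zero.

Suppose that the orders $\deg e_j$ of the $T_j$ at $z=0$ are not all equal. The least of them occurs twice.
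After renumbering the terms and changing signs, $\deg e_1>\deg e_2=\deg e_3$. Then $T_2/T_3=\exp W_{e_2-e_3}$, where $e_2\ne e_3$ because $T_1\ne0$.
Let $m$ be the least index with $s_m(e_2-e_3)\ne0$. Comparing leading terms in $1-T_2/T_3=T_1/T_3$ we obtain
$$
1-\exp W_{e_2-e_3}=\frac{2s_m(e_2-e_3)}{m!}\,G_m(\tau)\,z^m\exp W_{e_1-e_3}.
$$
The function $G_m$ has a zero in $\mathbb H$: this follows from the valence formula for $m\ge4$, and from a change of sign on the imaginary axis for $m=2$.
At this zero $\exp W_{e_2-e_3}$ is identically~$1$, again contrary to~\eqref{zeros}.

Thus $e=e_1-e_3$ and $e'=e_2-e_3$ have degree zero, and they are not both zero. Division by $T_3$ turns the relation into \eqref{formal} with a meromorphic function $\lambda=\lambda(\tau)\ne0,1$.
At the least $m$ with $(s_m(e),s_m(e'))\ne(0,0)$ we get $\lambda s_m(e)+(1-\lambda)s_m(e')=0$.
Hence $e\ne e'$, and $\lambda$ is a constant determined by $e$ and~$e'$. Lemma~\ref{lem2} with $K=\C$ now provides the quadruple.
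The corresponding instance of \eqref{W} has the same $e$ and $e'$, and therefore the same~$\lambda$.
\end{proof}

\section{Applications}
\label{s3}

Different quadruples can give the same cross-ratio. Formula \eqref{sinh} shows that all such coincidences come from the Weyl group of type~$D_4$,
and this leads to the numbers in Theorem~\ref{th1}. We keep the assumption $p>1000$.

\begin{example}
\label{ex1}
Let $U$ be $V$ or a line in $V$ through the origin, and let $n=|U|$. In the coordinates $(x_1,x_2,x_3,x_4)=(a+b,a-b,c+d,c-d)$ we have $\cA=\{x_1,x_2,x_3,x_4\}$.
The multisets $\cB$ and $\cC$ consist of the elements $\frac12(x_1\pm x_2\pm x_3\pm x_4)$ with an even and an odd number of minus signs, respectively.
Permutations of the $x_j$ and even changes of sign preserve all three multisets, and hence the cross-ratio.
Conversely, the cross-ratio determines $\cB-\cC$. By \eqref{sinh} it determines $x_1x_2x_3x_4\in\F_{p^2}^\times$ and the multiset of the~$x_j^2$.
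The number of cross-ratios with indices in $U$ is therefore twice the number of $S_4$-orbits on the admissible points $(\pm x_1,\dots,\pm x_4)\in\ol U^{\,4}$.

There are $(n-1)(n-3)^2(n-5)/16$ such points. A transposition fixes $(n-1)(n-3)(n-5)/8$ of them, since $x_1=x_2$ means $b=0$.
A 3-cycle fixes the $(n-1)(n-5)/4$ points represented by $(x,x,x,y)$ with $x\ne0$ and $y\ne0,\pm x,\pm3x$. The remaining permutations fix none.
By Burnside's lemma, the number of cross-ratios is
$$
\frac{(n-1)(n-5)}{12}\biggl(\frac{(n-3)^2}{16}+\frac{6(n-3)}8+2\biggr)=R(n).
$$

So there are $R(p^2)$ functions (i), and $R(p)$ functions (ii) with $\gamma=1$. The latter set is stable under $\Gamma_0(p)$.
Its $p+1$ translates are disjoint, because two different conjugates of $\Gamma_1(p)$ generate $SL_2(\Z)$, which has only constant units.
The exponent function of a solution (ii) assumes different constant values on two affine lines, whereas $\cB-\cA$ is supported on at most eight points.
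Hence the two types are disjoint. For the same reason, a solution (i) is invariant under $\Gamma_1(p)$ only if $\cB-\cA$ and $\cC-\cA$ are supported on $\{0\}\times\F_p$;
projecting as in Lemma~\ref{lem2}, we can then take its indices on this line. This gives both counts in Theorem~\ref{th1}.
\end{example}

\begin{example}
\label{ex2}
For an admissible quadruple in a group without 2-torsion and 3-torsion, no element belongs to all of $\cA$, $\cB$ and~$\cC$.
Indeed, by symmetry we may assume that such an element is $a+b=\pm(a+c)$, which forces $c=-2a-b$.
Each of the equalities $a+b=\pm(a\pm d)$ and $a+b=\pm(b\pm c)$ then contradicts admissibility, except for $a+b=c-b$, which gives $3(a+b)=0$.

Brunault \cite[Section~2]{Br20} exhibits a linear relation between three products of three Siegel functions of level~$15$.
He also reports an unsuccessful search, at levels up to $100$, for a relation with two factors in each term. At a prime level $p>1000$ neither kind exists:
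three products of at most three Siegel functions each, no two of them proportional, are linearly independent.
To see this, note that $\Gamma(p)$ acts on each product by a character, and that a relation forces the three characters to coincide.
Dividing by one term we obtain a solution of level~$p$. It is not of type~(ii), because its exponent function has small support.
For type~(i), the previous paragraph shows that each term has four factors once common factors are removed.
\end{example}

\begin{example}
\label{ex3}
Up to sign, the division polynomials of the generic elliptic curve are $\psi_n=\theta(nz)/\theta(z)^{n^2}$.
Consider a linear relation between three distinct Laurent monomials in $\psi_2,\psi_3,\dots$ whose coefficients are nonzero rational functions of $G_4$ and~$G_6$.
By Theorem~\ref{th2}, it is a multiple of
$$
\psi_{a+c}\psi_{a-c}\psi_{b+d}\psi_{b-d}-\psi_{a+d}\psi_{a-d}\psi_{b+c}\psi_{b-c}=\psi_{a+b}\psi_{a-b}\psi_{c+d}\psi_{c-d}.
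$$
The twelve indices are integers, since by Example~\ref{ex2} each of them lies in the support of $\cB-\cA$ or $\cC-\cA$.
Thus the recurrence of M.~Ward \cite{Wa48}, in the four-parameter form used by K.~Stange \cite{St11}, is the only three-term relation satisfied by the generic elliptic divisibility sequence.
\end{example}

\section{Small and composite levels}
\label{s4}

A solution of type (i) or (ii) on $X_1(p)$ has all its zeros and poles above one of the two cusps of $X_0(p)$.
For $p=7$ and $p=13$ there is a curve of genus zero between $X_1(p)$ and $X_0(p)$ with at least four cusps.
It carries a function of degree one which has its zero above one cusp of $X_0(p)$, has its pole above the other, and equals $1$ at a third cusp.
This solution is of neither type.

We do not know the largest prime for which the classification fails. The bound $1000$ comes from the constant in~\eqref{small}, whereas for a generic
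cross-ratio the sum of the three norms is only~$24$. Apart from this constant, the proof needs $p>61$ in Lemma~\ref{lem1} and $p\ne691$ in Lemma~\ref{lem5}.

Composite levels are not covered by our argument. There the distribution relations make the exponent function far from unique, and no reduction
brings the torsion points of two coprime orders close to the origin at once. For levels divisible by small primes one would also need a version of Theorem~\ref{th2}
in which the arguments of $\theta$ are shifted by torsion points. Already the case of the four theta functions of Jacobi would be of interest.

\end{document}
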